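\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Centroaffine hypersurfaces with parallel cubic form]
{A short proof of the classification of\\ locally strongly convex
centroaffine\\ hypersurfaces with parallel cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Cheng, Hu and
Moruz which classifies the locally strongly convex centroaffine
hypersurfaces with parallel cubic form. We write the hypersurface as
an exponential in Hildebrand's Jordan algebra. A single maximal
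direction of the cubic form and a trace argument then separate the
exceptional hypersurface, the Calabi products and the standard
embeddings. No structure theory of Jordan algebras or symmetric spaces
is assumed. The only classification result that we use is Hurwitz's
theorem on normed algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $M^n$ be a connected smooth manifold and let $D$ be the flat
connection of $\R^{n+1}$. An immersion $x:M^n\to\R^{n+1}$ whose
position vector is nowhere tangent is called a {\it centroaffine
hypersurface}. Two such hypersurfaces are {\it centroaffinely
equivalent} if they differ by a linear automorphism of $\R^{n+1}$. For
$\varepsilon=\pm1$, the formula
\begin{equation}\label{eqn:1.1}
D_Xx_*(Y)=x_*(\nabla_XY)-\varepsilon h(X,Y)x
\end{equation}
defines a connection $\nabla$ and a symmetric form $h$. We consider
{\it locally strongly convex} hypersurfaces, for which $h$ is
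definite, and we fix $\varepsilon$ so that $h>0$. The signs
$\varepsilon=1$ and $\varepsilon=-1$ give the {\it elliptic} and the
{\it hyperbolic} type, respectively. The {\it cubic form} $C=\nabla h$
is called {\it parallel} if $\hat\nabla C=0$, where $\hat\nabla$ is
the Levi-Civita connection of $h$.

This condition was studied for flat metrics by Li and Wang \cite{LW}
and for surfaces by Liu and Wang \cite{LW2}. Its equiaffine analogue
was settled by Hu, Li and Vrancken \cite{HLV}, and again by Li and
Zhao \cite{LZ} by means of symmetric spaces. Cheng, Hu and Moruz
\cite{CHM} then solved the centroaffine problem. Their proof takes
about fifty pages. It uses the theorem of Bott, Milnor and Kervaire on
parallelizable spheres, and it refers to \cite{HLV} to identify the
standard embeddings.

A different approach is due to Hildebrand \cite{Hi1}. In any
signature, he related centroaffine hypersurfaces with parallel cubic
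form to unital Jordan algebras carrying a non-degenerate associative
form. He classified those whose algebra is semisimple by using the
list of simple real Jordan algebras. This covers the hyperbolic type,
where the algebra is Euclidean (see also \cite{Hi2}). For the elliptic
type, however, the form is Lorentzian and the algebra need not be
semisimple.

In this paper, we prove the whole classification directly, for both
types. To state it, we recall from \cite{LLS,LW} that the
(generalized) {\it Calabi product} of centroaffine hypersurfaces
$\psi_i:M_i\to\R^{n_i+1}$, $i=1,2$, with constant $\lambda\ne0,-1$, is
\begin{equation}\label{eqn:1.2}
\psi(u,p_1,p_2)=\big(e^u\psi_1(p_1),\,e^{-\lambda u}\psi_2(p_2)\big),
\quad u\in\R,\ p_i\in M_i.
\end{equation}
Taking $n_2=0$ and $\psi_2=1$ gives the Calabi product of $M_1$ and a
point.

\begin{theorem}[\cite{CHM}]\label{th:1.1}
Let $x:M^n\to\R^{n+1}$, $n\ge2$, be a locally strongly convex
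centroaffine hypersurface with $\hat\nabla C=0$. Then, near each point
and up to centroaffine equivalence, $M^n$ is one of the following:
\begin{enumerate}
\item[(i)] a locally strongly convex hyperquadric, with $C=0$;
\item[(ii)] the Calabi product of a point and a locally strongly
convex centroaffine hypersurface of dimension $n-1$ with parallel
cubic form;
\item[(iii)] the Calabi product of two locally strongly convex
centroaffine hypersurfaces, each of lower dimension and with parallel
cubic form;
\item[(iv)] the standard embedding of $\mathrm{SL}(r,\R)/\mathrm{SO}(r)$,
where $r\ge3$ and $n=\frac12r(r+1)-1$;
\item[(v)] the standard embedding of
$\mathrm{SL}(r,\mathbb C)/\mathrm{SU}(r)$, where $r\ge3$ and $n=r^2-1$;
\item[(vi)] the standard embedding of
$\mathrm{SU}^*(2r)/\mathrm{Sp}(r)$, where $r\ge3$ and $n=2r^2-r-1$;
\item[(vii)] the standard embedding of
$\mathrm E_{6(-26)}/\mathrm F_4$, where $n=26$;
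\item[(viii)] the hypersurface
$x_{n+1}=\frac1{2x_1}\sum_{k=2}^nx_k^2+x_1\ln x_1$.
\end{enumerate}
In cases {\rm(i)} and {\rm(iv)--(vii)}, the whole of $x(M^n)$ is an
open part of the model.
\end{theorem}

\begin{remark}\label{rm:1.1}
The integer $m$ of \cite{CHM} equals $r$, $2r-1$ and $4r-3$ in (iv),
(v) and (vi), respectively. The local meaning of (ii) and (iii) and
the assumption $n\ge2$ are those of \cite[Sections 3 and 4]{CHM}.
\end{remark}

\begin{remark}\label{rm:1.2}
The algebra of Section \ref{sect:2} is Hildebrand's \cite{Hi1}, and we
obtain its Jordan identity as one does for symmetric cones
\cite[Chapter III]{FK}. Maximizing the cubic form is an idea of Ejiri
\cite{E}, which is also the starting point of \cite{CHM,HLV}. Section
\ref{sect:7} proves the classification of Jordan, von Neumann and
Wigner \cite{JNW} in the form that we need. It follows the classical
Peirce decomposition \cite[Chapters IV and V]{FK}, arranged in
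triangular form in the manner of Vinberg \cite{V}.

Our contribution is the reduction in Sections
\ref{sect:3}--\ref{sect:6}, above all Theorem \ref{th:6.1}. One trace
argument there replaces the five case-by-case constructions of Calabi
products in \cite[Sections 7--11]{CHM}. It also removes any need to
study radicals or non-Euclidean simple Jordan algebras.
\end{remark}

The paper has eight sections. In Section \ref{sect:2} we attach an
algebra $A$ to a point of $M^n$ and recover the hypersurface from it.
In Section \ref{sect:3} we show that a splitting of $A$ gives a Calabi
product. Section \ref{sect:4} divides the problem into two cases,
$\mathfrak B$ and $\mathfrak C$. The first is treated in Section
\ref{sect:5}, and the second in Sections \ref{sect:6} and
\ref{sect:7}. Section \ref{sect:8} collects the results.

\section{Preliminaries}\label{sect:2}

We use the basic equations of centroaffine geometry (see \cite{NS}).
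The difference tensor $K_XY=\nabla_XY-\hat\nabla_XY$ satisfies
$C(X,Y,Z)=-2h(K_XY,Z)$, and this expression is totally symmetric. The
curvature of $h$ is
\begin{equation}\label{eqn:2.1}
\hat R(X,Y)Z=\varepsilon\big(h(Y,Z)X-h(X,Z)Y\big)-[K_X,K_Y]Z.
\end{equation}
From now on $M^n$ is as in Theorem \ref{th:1.1}, so that
$\hat\nabla K=0$.

Fix $p\in M$, put $\one=x(p)$, and identify $T_pM$ with its image
under $x_*$. We make $A:=\R^{n+1}=\R\one\oplus T_pM$ a commutative
algebra with unit $\one$ by setting
\begin{equation}\label{eqn:2.2}
XY=K_XY-\varepsilon h(X,Y)\one,\quad X,Y\in T_pM.
\end{equation}
Let $L_b$ be multiplication by $b\in A$. Define $\tau(s\one+X)=s$ and
$g(b,d)=\tau(bd)$, so that
\begin{equation}\label{eqn:2.3}
g(s\one+X,s\one+X)=s^2-\varepsilon h(X,X).
\end{equation}
Thus $g$ is positive definite if $\varepsilon=-1$ and has signature
$(+,-,\ldots,-)$ if $\varepsilon=1$. In both cases it is definite on
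$\ker\tau=T_pM$.

\begin{lemma}\label{lm:2.1}
In normal coordinates $X\in T_pM$ at $p$, the immersion is
\begin{equation}\label{eqn:2.4}
\psi(X)=\exp(L_X)\one.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the $h$-geodesic with $\gamma'(0)=X$, and let $P_t$ be
$\hat\nabla$-parallel transport along it. Define linear maps
$\Phi_t:A\to A$ by $\Phi_t\one=x(\gamma(t))$ and $\Phi_tY=x_*(P_tY)$.
Since $P_t$ preserves $h$ and $K$, formula \eqref{eqn:1.1} gives
$$
\Phi_t'\one=\Phi_tX,\qquad
\Phi_t'Y=\Phi_t\big(K_XY-\varepsilon h(X,Y)\one\big).
$$
Hence $\Phi_t'=\Phi_tL_X$. As $\Phi_0=\mathrm{id}$, we get
$\Phi_t=\exp(tL_X)$.
\end{proof}

\begin{lemma}[cf. \cite{Hi1}]\label{lm:2.2}
The algebra $A$ has the following properties.
\begin{enumerate}
\item[(i)] Every $L_b$ is $g$-symmetric.
\item[(ii)] Every $[L_b,L_d]$ is a derivation.
\item[(iii)] The Jordan identity $[L_b,L_{b^2}]=0$ holds, and so does
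its polarization
\begin{equation}\label{eqn:2.5}
[L_{b_1},L_{b_2b_3}]+[L_{b_2},L_{b_3b_1}]+[L_{b_3},L_{b_1b_2}]=0.
\end{equation}
\item[(iv)] If $b^2=\delta\one$ with $\delta\in\R$, then
$L_b^3=\delta L_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $\tau((b_1b_2)b_3)$ is totally symmetric. This is clear
if one argument is $\one$, and on $T_pM$ the form equals
$-\varepsilon h(K_XY,Z)$.

(ii) We may take $b=X$ and $d=Y$ in $T_pM$. By \eqref{eqn:2.1} and
\eqref{eqn:2.2}, $[L_X,L_Y]$ kills $\one$ and equals $-\hat R(X,Y)$ on
$T_pM$. Curvature operators annihilate the parallel tensors $h$ and
$K$, so $[L_X,L_Y]$ is a derivation of \eqref{eqn:2.2}.

(iii) The derivation $\Delta=[L_d,L_{d'}]$ is $g$-skew by (i). Hence
$-g(\Delta b,b^2)=g(b,\Delta(b^2))=2g(\Delta b,b^2)$, and therefore
$$
0=g(\Delta b,b^2)=g(d'b,db^2)-g(db,d'b^2)=g\big([L_b,L_{b^2}]d,d'\big)
$$
for all $d,d'\in A$.

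(iv) For $\Delta=[L_b,L_d]$ we have $\Delta b=L_b^2d-\delta d$, while
$2b\,\Delta b=\Delta(b^2)=0$.
\end{proof}

If $c$ is an idempotent, that is $c^2=c$, then $(2c-\one)^2=\one$. By
(iv), $L_c$ is then diagonalizable with eigenvalues in
$\{0,\frac12,1\}$. We write $A_\nu(c)=\ker(L_c-\nu)$. Since
$c\in A_1(c)$, we have
\begin{equation}\label{eqn:2.6}
\Tr L_c>0\quad\text{for every idempotent } c\ne0.
\end{equation}

Finally, we recall the standard embeddings (see \cite{HLV} and
\cite[Section 3]{LZ}). Let $\F=\R,\mathbb C,\mathbb H$ with $r\ge3$,
or let $\F=\mathbb O$ with $r=3$. Give the space $\Herm_r(\F)$ of
Hermitian matrices the product $P\circ Q=\frac12(PQ+QP)$. The
hypersurfaces (iv)--(vii) consist, in this order, of the positive
definite matrices of determinant one. By the spectral theorem, they are
\begin{equation}\label{eqn:2.7}
\Sigma_r(\F)=\{\exp P\mid P\in\Herm_r(\F),\ \Tr P=0\}.
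\end{equation}

\section{A criterion for the generalized Calabi product}\label{sect:3}

We call $A$ {\it decomposable} if it is the direct sum of two nonzero
ideals.

\begin{theorem}\label{th:3.1}
If $A$ is decomposable, then {\rm(ii)} or {\rm(iii)} of Theorem
\ref{th:1.1} holds near $p$.
\end{theorem}

\begin{proof}
Let $A=I_1\oplus I_2$ with $\dim I_1\ge\dim I_2\ge1$, and write
$\one=c_1+c_2$ accordingly. Then $I_1I_2=0$, so the ideals are
$g$-orthogonal and $c_i$ is the unit of $I_i$. The numbers
$t_i=\tau(c_i)=g(c_i,c_i)$ have sum $1$, so one of them is positive.
By \eqref{eqn:2.3}, $g$ is definite on the orthogonal complement of a
positive vector, so the other is nonzero. Thus
$\lambda:=t_1/t_2\ne0,-1$.

With $U_i=I_i\cap\ker\tau$ we have
$T_pM=\R(c_1-\lambda c_2)\oplus U_1\oplus U_2$. For $X_i\in U_i$,
formula \eqref{eqn:2.4} becomes
$$
\psi\big(u(c_1-\lambda c_2)+X_1+X_2\big)
=e^u\psi_1(X_1)+e^{-\lambda u}\psi_2(X_2),
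$$
where $\psi_i(X_i)=\exp(L_{X_i})c_i\in I_i$. This has the form
\eqref{eqn:1.2}. At $0$, the map $\psi_i$ has value $c_i$ and its
differential is the inclusion of $U_i$. So near $0$ it is a
centroaffine hypersurface in $I_i=\R c_i\oplus U_i$, or a point if
$\dim I_i=1$.

It remains to check the properties of the factors. Write
$D_X\psi_{i*}(Y)=\psi_{i*}(\nabla^i_XY)+h_i(X,Y)\psi_i$. The second
derivatives of $\psi$ that mix two of the variables $u,X_1,X_2$ are
tangent to $\psi$, and
$$
\psi_{uu}=\lambda\psi+(1-\lambda)\psi_u,\quad
e^u\psi_1=t_1\psi+t_2\psi_u,\quad
e^{-\lambda u}\psi_2=t_2\psi-t_2\psi_u.
$$
Comparison with \eqref{eqn:1.1} gives
$$
-\varepsilon h=\lambda\,du^2\oplus t_1h_1\oplus t_2h_2,
\qquad \nabla^i_XY=\pi_i\nabla_XY,
$$
where $X,Y$ are vector fields on the $i$-th factor and $\pi_i$ is the
projection onto its tangent space. Hence $h_i$ is definite and $h$ is
a product metric. The difference tensor of $\psi_i$ is therefore
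$\pi_iK_XY$, which is parallel because $\pi_i$ and $K$ are.
\end{proof}

\section{Discussion in terms of a maximal direction}\label{sect:4}

In Sections \ref{sect:4}--\ref{sect:7} we assume $C\ne0$. Being
parallel, $C$ is then nonzero at $p$. So the odd function
$f(X)=h(K_XX,X)$ has a positive maximum $2\mu$ on the unit sphere of
$T_pM$, attained at some $e_1$. Put
$$
a=e_1-\mu\one,\qquad \delta=\mu^2-\varepsilon,\qquad
W=\{Y\in T_pM\mid h(e_1,Y)=0\}.
$$

\begin{lemma}\label{lm:4.1}
We have $a^2=\delta\one$. The operator $L_a$ preserves $W$, and on $W$
it is $h$-symmetric and negative semidefinite. If $aW=0$, then $f$
vanishes on $W$.
\end{lemma}

\begin{proof}
Since $e_1$ is a critical point, $K_{e_1}e_1=2\mu e_1$. This gives
$a^2=\delta\one$ and shows that $K_{e_1}$ preserves $W$. On $W$ we have
$L_a=K_{e_1}-\mu$. The remaining assertions follow from the maximality
of $f(e_1)$, because for a unit vector $Y\in W$,
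\begin{align*}
f(e_1\cos t+Y\sin t)
&=2\mu\cos^3t+3\big(\mu+h(aY,Y)\big)\cos t\sin^2t+f(Y)\sin^3t\\
&=2\mu+3h(aY,Y)\,t^2+f(Y)\,t^3+O(t^4).\qedhere
\end{align*}
\end{proof}

We distinguish two cases.

\vskip 1mm
\textbf{Case $\mathfrak B$}.\ \ $\delta\le0$.

\vskip 1mm
\textbf{Case $\mathfrak C$}.\ \ $\delta>0$.

\section{Case $\mathfrak B$ and the exceptional hypersurface}\label{sect:5}

\begin{theorem}\label{th:5.1}
In Case $\mathfrak B$, {\rm(viii)} of Theorem \ref{th:1.1} holds near
$p$.
\end{theorem}

\begin{proof}
Here $\varepsilon=1$. The eigenvalues $\nu$ of $L_a$ on $W$ are real,
and $\nu^3=\delta\nu$ by Lemma \ref{lm:2.2}(iv). So they all vanish.
By Lemma \ref{lm:4.1}, $aW=0$ and $f|_W=0$. Polarizing the latter, we
find $K_YZ=\mu h(Y,Z)e_1$ on $W$, that is,
$$
YZ=h(Y,Z)(\mu a+\delta\one),\quad Y,Z\in W.
$$
As $n\ge2$, there is a unit vector $Y\in W$. The Jordan identity gives
$$
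0=Y^2(Ya)=Y(Y^2a)=Y(\mu\delta\one+\delta a)=\mu\delta Y.
$$
Hence $\delta=0$ and $\mu=1$. Thus $e_1=\one+a$, $a^2=0$, $aW=0$, and
$Y^2=h(Y,Y)a$ for all $Y\in W$. Formula \eqref{eqn:2.4} now reads
$$
\psi(se_1+Y)=e^s\exp(L_{sa+Y})\one
=e^s\Big(\one+Y+\big(s+\tfrac12h(Y,Y)\big)a\Big).
$$
Take an $h$-orthonormal basis $e_2,\ldots,e_n$ of $W$. In the
coordinates given by the basis $\one,e_2,\ldots,e_n,a$ of $A$, this is
the hypersurface (viii).
\end{proof}

\section{Case $\mathfrak C$ with $A$ indecomposable}\label{sect:6}

The aim of this section is the following theorem.

\begin{theorem}\label{th:6.1}
If Case $\mathfrak C$ occurs and $A$ is indecomposable, then
$\varepsilon=-1$.
\end{theorem}

Define $T\in A$ by $g(T,b)=\Tr L_b$ for all $b\in A$. Its tangential
part is a multiple of the Tchebychev vector. We need the following
standard property.

\begin{lemma}[cf. {\cite[Chapter III]{K}}]\label{lm:6.1}
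For all $b,d\in A$ we have $T(bd)=(Tb)d$.
\end{lemma}

\begin{proof}
For a derivation $\Delta$, the operator $L_{\Delta d}=[\Delta,L_d]$ is
traceless. Taking $\Delta=[L_b,L_{b'}]$ with $b'$ arbitrary, we get
$$
0=g\big(T,\,b(b'd)-b'(bd)\big)=g\big((Tb)d-T(bd),\,b'\big).
$$
Since $g$ is non-degenerate, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:6.1}]
The elements $c=\frac12(\one+a/\sqrt\delta)$ and $c'=\one-c$ are
idempotents with $cc'=0$, and $A=\R c\oplus\R c'\oplus W$. By Lemma
\ref{lm:4.1}, the eigenvalues of $L_c$ on $W$ are at most $\frac12$.
Hence $A_1(c)=\R c$. Lemma \ref{lm:6.1} gives $Tc=(Tc)c$, so
$Tc=\kappa c$ for some $\kappa\in\R$. Moreover $\kappa\ne0$, since
$\kappa\tau(c)=\Tr L_c>0$.

By Lemma \ref{lm:6.1}, $I=\ker(L_T-\kappa)$ is an ideal, and it
contains $c$. By Lemma \ref{lm:2.2}(i), its $g$-orthogonal space
$I^\perp$ is an ideal too. The definition of $T$ gives
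\begin{equation}\label{eqn:6.1}
\Tr L_b=\kappa\,\tau(b),\quad b\in I.
\end{equation}
Let $z\in I\cap I^\perp$. For all $b,d\in A$ we have
$g(L_z^2b,d)=g(zb,zd)=0$, because $zb\in I$ and $zd\in I^\perp$. So
$L_z^2=0$, and \eqref{eqn:6.1} gives $\tau(z)=0$. But $g(z,z)=0$ and
$g$ is definite on $\ker\tau$. Hence $z=0$.

It follows that $A=I\oplus I^\perp$, and so $I=A$. Putting $b=\one$ in
\eqref{eqn:6.1} gives $\kappa=n+1$. Then \eqref{eqn:2.6} and
\eqref{eqn:6.1} show that $g(c,c)=\tau(c)$ and $g(c',c')=\tau(c')$ are
both positive. As $g(c,c')=0$, the form $g$ is positive definite on a
plane. By \eqref{eqn:2.3}, this forces $\varepsilon=-1$.
\end{proof}

\section{Case $\mathfrak C$ with $A$ indecomposable and
$\varepsilon=-1$}\label{sect:7}

In this section $A$ is indecomposable and $g$ is positive definite. We
prove the following theorem.

\begin{theorem}\label{th:7.1}
If $C\ne0$, $\varepsilon=-1$ and $A$ is indecomposable, then one of
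{\rm(iv)--(vii)} of Theorem \ref{th:1.1} holds near $p$.
\end{theorem}

We begin with the Peirce rules.

\begin{lemma}\label{lm:7.1}
Let $c$ be an idempotent, and let $b\in A_1(c)$, $d\in A_0(c)$ and
$v\in A_{1/2}(c)$. Then:
\begin{enumerate}
\item[(i)] $L_b$ and $L_d$ preserve each $A_\nu(c)$. In particular,
$A_1(c)$ and $A_0(c)$ are subalgebras and $bd=0$.
\item[(ii)] $[L_b,L_d]=0$.
\item[(iii)] $v^2\in A_1(c)\oplus A_0(c)$.
\item[(iv)] $b^2v=2b(bv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eqn:2.5} four times. For $w\in A_\nu(c)$, the triple
$(w,c,c)$ gives $(1-2\nu)[L_w,L_c]=0$, which proves (i). The triple
$(b,d,c)$ then gives (ii). The triple $(v,v,c)$ gives
$[L_c,L_{v^2}]=0$. Evaluated at $c$, this is $L_c^2v^2=L_cv^2$, which
proves (iii). The triple $(b,b,v)$ gives
$2[L_b,L_{bv}]+[L_v,L_{b^2}]=0$. Evaluated at $c$, this is
$-b(bv)+\frac12b^2v=0$.
\end{proof}

Write $\one=c_1+\cdots+c_r$, where the $c_i$ are nonzero idempotents
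with $c_ic_j=0$ for $i\ne j$. Such idempotents are linearly
independent, so we may take $r$ maximal. For $i\ne j$ put
$A_{ij}=A_{ji}=A_{1/2}(c_i)\cap A_{1/2}(c_j)$. On these spaces we use
the notation
$$
u*v=2uv,\qquad \langle u,v\rangle=\tfrac r2\,g(u,v),\qquad
|u|^2=\langle u,u\rangle.
$$

\begin{lemma}\label{lm:7.2}
There is an orthogonal decomposition
\begin{equation}\label{eqn:7.1}
A=\bigoplus_i\R c_i\oplus\bigoplus_{i<j}A_{ij},
\end{equation}
in which $r\ge3$, $\tau(c_i)=1/r$ and all $A_{ij}$ are nonzero. Let
$u\in A_{ij}$, $v\in A_{jk}$ and $w\in A_{kl}$. Whenever the indices
involved are distinct, we have
\begin{gather}
u^2=|u|^2(c_i+c_j),\label{eqn:7.2}\\
u*v\in A_{ik},\qquad u*(u*v)=|u|^2v,\qquad |u*v|=|u|\,|v|,\label{eqn:7.3}\\
uw=0,\qquad (u*v)*w=u*(v*w).\label{eqn:7.4}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $A_1(c_i)\ne\R c_i$. Maximize $g(b^2,b)$ over the
$g$-unit vectors $b\in A_1(c_i)$ orthogonal to $c_i$. At a maximum,
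$b^2=2\alpha b+\beta c_i$ with $\beta\,g(c_i,c_i)=g(b,b)>0$. So
$s=(b-\alpha c_i)/\sqrt{\alpha^2+\beta}$ satisfies $s^2=c_i$. By Lemma
\ref{lm:7.1}(i), we may replace $c_i$ by the two idempotents
$\frac12(c_i\pm s)$, contrary to the maximality of $r$. Thus
$A_1(c_i)=\R c_i$, and in particular $r\ge2$.

The symmetric operators $L_{c_i}$ commute by Lemma \ref{lm:7.1}(ii).
Their eigenvalues lie in $\{0,\frac12,1\}$ and their sum is the
identity. Diagonalizing them together gives \eqref{eqn:7.1}.

Put $c=c_i+c_j$, so that $u\in A_1(c)$, $v\in A_{1/2}(c)$ and
$w\in A_0(c)$. Parts (i) and (ii) of Lemma \ref{lm:7.1} give
\eqref{eqn:7.4}. Next, $u^2$ lies in
$A_1(c)=\R c_i\oplus A_{ij}\oplus\R c_j$, so Lemma \ref{lm:7.1}(iii)
for $c_i$ gives $u^2=qc_i+q'c_j$. The Jordan identity
$u(u^2c_i)=u^2(uc_i)$ reads $\frac12qu=\frac14(q+q')u$. Hence
$q'=q$, and pairing $u^2$ with $c_i$ and with $c_j$ yields
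\begin{equation}\label{eqn:7.5}
u^2=q(c_i+c_j),\qquad q\,\tau(c_i)=\tfrac12g(u,u)=q\,\tau(c_j).
\end{equation}
Since $u\in A_0(c_k)$ and $v\in A_0(c_i)$, Lemma \ref{lm:7.1}(i) gives
$uv\in A_{ik}$. Lemma \ref{lm:7.1}(iv) for $c$ and the symmetry of
$L_u$ give
\begin{equation}\label{eqn:7.6}
u*(u*v)=qv,\qquad g(u*v,u*v)=q\,g(v,v).
\end{equation}

By \eqref{eqn:7.5} and \eqref{eqn:7.6}, the condition ``$i=j$ or
$A_{ij}\ne0$'' is an equivalence relation. Let $c_S$ be the sum of the
$c_i$ over one class $S$. Then $A_{1/2}(c_S)=0$, so
$A=A_1(c_S)\oplus A_0(c_S)$ is a sum of ideals. As $A$ is
indecomposable, there is only one class. Now \eqref{eqn:7.5} gives
$\tau(c_i)=1/r$ for all $i$ and $q=|u|^2$. This proves
\eqref{eqn:7.2} and \eqref{eqn:7.3}.

Finally, if $r=2$, every $X\in T_pM$ has the form $t(c_1-c_2)+u$ with
$u\in A_{12}$. Then $X^2=(t^2+|u|^2)\one$, so $K_XX=0$. This
contradicts $C\ne0$.
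\end{proof}

We now use {\it Hurwitz's theorem} (see \cite[Section V.1]{FK}): a
finite-dimensional real algebra with a unit and a Euclidean norm
satisfying $|\alpha\beta|=|\alpha||\beta|$ is isometrically isomorphic
to $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$.

\begin{lemma}\label{lm:7.3}
There exist $\F\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$, with
$\F\ne\mathbb O$ if $r\ge4$, and bijective linear isometries
$\theta_{ij}:A_{ij}\to\F$ for $i<j$, such that
\begin{equation}\label{eqn:7.7}
\theta_{ik}(v*w)=\theta_{ij}(v)\,\theta_{jk}(w),\quad
v\in A_{ij},\ w\in A_{jk},\ i<j<k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:7.4}, a $*$-product along an increasing chain of indices
needs no brackets. Choose $u_{i,i+1}\in A_{i,i+1}$ of norm one, and put
$u_{ij}=u_{i,i+1}*\cdots*u_{j-1,j}$ for $i<j$. Let $\F=A_{1r}$ and
$$
\theta_{ij}(v)=u_{1i}*v*u_{jr},
$$
where the symbols $u_{11}$ and $u_{rr}$ are to be omitted. By
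\eqref{eqn:7.3}, each $\theta_{ij}$ is a bijective isometry. It sends
$u_{ij}$ to $u_{1r}$. For $1<j<r$ define a product on $\F$ by
$$
\alpha\cdot_j\beta=\theta_{1j}^{-1}(\alpha)*\theta_{jr}^{-1}(\beta).
$$
It has the unit $u_{1r}$ and satisfies
$|\alpha\cdot_j\beta|=|\alpha||\beta|$. For $v,w$ as in
\eqref{eqn:7.7},
$$
\theta_{ij}(v)\cdot_j\theta_{jk}(w)=(u_{1i}*v)*(w*u_{kr})
=\theta_{ik}(v*w).
$$
If $r=3$, there is only one such product. If $r\ge4$ and $1<j<k<r$,
then \eqref{eqn:7.4} on $A_{1j}\times A_{jk}\times A_{kr}$ becomes
$$
(\alpha\cdot_j\beta)\cdot_k\gamma=\alpha\cdot_j(\beta\cdot_k\gamma).
$$
Taking $\beta=u_{1r}$ shows that all the products coincide. The same
identity then says that $\F$ is associative. Hurwitz's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:7.1}]
For $b=\sum s_ic_i+\sum_{i<j}v_{ij}$ as in \eqref{eqn:7.1}, let
$\Theta(b)=P\in\Herm_r(\F)$ have the entries $p_{ii}=s_i$ and
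$p_{ij}=\theta_{ij}(v_{ij})$ for $i<j$. Then $\Theta$ is a linear
isometry from $(A,g)$ onto $\Herm_r(\F)$ with the inner product
$g_0(P,Q)=\frac1r\re\Tr(PQ)$.

In $\F$, even for $\F=\mathbb O$, the number $\re(\alpha\beta\gamma)$
is independent of the bracketing and invariant under cyclic
permutations. Hence $g_0(P_1\circ P_2,P_3)$ is totally symmetric. By
Lemma \ref{lm:7.2} and then \eqref{eqn:7.7},
\begin{align*}
r\,g(b^2,b)&=\sum_is_i^3+3\sum_{i<j}(s_i+s_j)|v_{ij}|^2
+6\sum_{i<j<k}\langle v_{ij}*v_{jk},v_{ik}\rangle\\
&=\sum_{i,j,k}\re(p_{ij}p_{jk}p_{ki})=r\,g_0(P\circ P,P).
\end{align*}
Polarization shows that $\Theta$ is an isomorphism of algebras. It
maps $\one$ to the identity matrix and $T_pM=\ker\tau$ onto the
traceless matrices. By Lemma \ref{lm:2.1},
$\Theta(\psi(X))=\exp\Theta(X)$. So $\Theta\circ x$ maps a
neighbourhood of $p$ onto an open part of the hypersurface
$\Sigma_r(\F)$ in \eqref{eqn:2.7}.
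\end{proof}

\section{Completion of the proof of Theorem \ref{th:1.1}}\label{sect:8}

Suppose first that $C=0$. By \eqref{eqn:2.2}, each $L_Y$ with
$Y\in T_pM$ is skew for the quadratic form
$Q(s\one+X)=s^2+\varepsilon h(X,X)$. By Lemma \ref{lm:2.1}, near $p$
the hypersurface lies on the ellipsoid or two-sheeted hyperboloid
$Q=1$. This is (i).

Now let $C\ne0$. If $A$ is decomposable, Theorem \ref{th:3.1} gives
(ii) or (iii). If $A$ is indecomposable, then Case $\mathfrak B$ gives
(viii) by Theorem \ref{th:5.1}, and Case $\mathfrak C$ gives one of
(iv)--(vii) by Theorems \ref{th:6.1} and \ref{th:7.1}.

It remains to prove the last assertion. By Lemma \ref{lm:2.1}, $x$ is
real analytic in every normal chart. Since $x$ is an immersion, these
charts form an analytic atlas of the connected manifold $M^n$. So the
polynomial equation $Q(x)=1$ or $\det\Theta(x)=1$, once valid near
$p$, holds on all of $M^n$. In the second case $\Sigma_r(\F)$ is a
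connected component of $\{\det=1\}$, and it therefore contains
$\Theta(x(M^n))$. This proves Theorem \ref{th:1.1}. \qed

\begin{thebibliography}{99}

\bibitem{CHM} X. Cheng, Z. Hu and M. Moruz, {\it Classification of the
locally strongly convex centroaffine hypersurfaces with parallel cubic
form}, Results Math. {\bf 72} (2017), 419--469; arXiv:1701.03899.

\bibitem{E} N. Ejiri, {\it Totally real submanifolds in a $6$-sphere},
Proc. Amer. Math. Soc. {\bf 83} (1981), 759--763.

\bibitem{FK} J. Faraut and A. Kor\'anyi, {\it Analysis on Symmetric
Cones}, Oxford University Press, 1994.

\bibitem{Hi1} R. Hildebrand, {\it Centro-affine hypersurface
immersions with parallel cubic form}, Beitr. Algebra Geom. {\bf 56}
(2015), 593--640; arXiv:1208.1155.

\bibitem{Hi2} R. Hildebrand, {\it Hessian potentials with parallel
derivatives}, arXiv:1303.7366.

\bibitem{HLV} Z. Hu, H. Li and L. Vrancken, {\it Locally strongly
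convex affine hypersurfaces with parallel cubic form}, J. Differential
Geom. {\bf 87} (2011), 239--307.

\bibitem{JNW} P. Jordan, J. von Neumann and E. Wigner, {\it On an
algebraic generalization of the quantum mechanical formalism}, Ann. of
Math. {\bf 35} (1934), 29--64.

\bibitem{K} M. Koecher, {\it The Minnesota Notes on Jordan Algebras
and Their Applications}, Lecture Notes in Math. 1710, Springer, 1999.

\bibitem{LLS} A.-M. Li, H. Li and U. Simon, {\it Centroaffine
Bernstein problems}, Differential Geom. Appl. {\bf 20} (2004),
331--356.

\bibitem{LW} A.-M. Li and C. P. Wang, {\it Canonical centroaffine
hypersurfaces in $\R^{n+1}$}, Results Math. {\bf 20} (1991), 660--681.

\bibitem{LZ} X. Li and G. Zhao, {\it On the equiaffine symmetric
hyperspheres}, arXiv:1408.4317.

\bibitem{LW2} H. Liu and C. P. Wang, {\it Centroaffine surfaces with
parallel traceless cubic form}, Bull. Belg. Math. Soc. Simon Stevin
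{\bf 4} (1997), 493--499.

\bibitem{NS} K. Nomizu and T. Sasaki, {\it Affine Differential
Geometry}, Cambridge University Press, 1994.

\bibitem{V} E. B. Vinberg, {\it The theory of convex homogeneous
cones}, Trans. Moscow Math. Soc. {\bf 12} (1963), 340--403.

\end{thebibliography}

\end{document}
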